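# Disentangling colored loops from the Higgs self-coupling in Higgs boson pair production: a no-cancellation theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Threshold bumps and a hard tail in $gg\to hh$ have been proposed as signals that distinguish new colored particles from a non-SM Higgs trilinear coupling. The evidence comes from individual models, and loop contributions can in general cancel. We prove that one part of the amplitude admits no cancellation. In any renormalizable extension of the Standard Model in which $h$ cannot decay to the loop particles, all colored scalars, fermions and vectors contribute with the same sign to the imaginary part of the one-loop $J_z=2$ amplitude. This holds at every physical energy and angle, for arbitrary mixing and CP phases. It gives a closed-form lower bound on the leading-order differential cross section, which is independent of the trilinear coupling and can only rise when particles are added. It also implies that the threshold singularity of a colored particle with a cubic Higgs coupling cannot be removed. For the wrong-sign vectorlike quark benchmark of Cheung et al., the bound at $M_{hh}=2$ TeV and central angle is about nine times the largest rate that $-5\le\kappa_\lambda\le12$ alone can produce.

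## 1 Introduction

The shape of the Higgs potential is among the least tested parts of the Standard Model (SM). Its most direct probe is Higgs boson pair production from gluon fusion [1, 2], which depends on $\kappa_\lambda=\lambda_{hhh}/\lambda_{hhh}^{\rm SM}$. The process is loop induced, so it also responds to any colored particle coupled to the Higgs boson. A non-resonant deviation would therefore have two competing explanations.

Cheung, Jueid, Lu, Song and Yoon [3] studied how to separate them. They compared $\kappa_\lambda=-0.5$ and $5.5$ with one benchmark of a two Higgs doublet model with vectorlike quarks (VLQs). The VLQs produced correlated bumps at $M_{hh}\simeq2M_{\rm VLQ}$ and $p_T\simeq M_{\rm VLQ}$, and a harder tail. They left aside the mixed case, in which both effects are present.

It is not obvious that this signal is generic. The benchmark itself relies on a cancellation between two quarks in single-Higgs production. Different new contributions can also combine to give SM-like di-Higgs distributions [4]. Further particles might therefore erase the bumps or the tail.

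We show that they cannot. Our results, all at leading order, are the following.

- The imaginary part of the $J_z=2$ amplitude is a sum of positive terms, one for each pair of colored particles coupled to $h$.
- Any known subset of the colored spectrum sets a floor on the cross section. The floor holds for every $\kappa_\lambda$ and every completion of the spectrum, so it covers the mixed case.
- The cross section is non-analytic at the pair threshold of every such particle heavier than $h$.

Colored loops have been studied extensively. Form factors are known for mixed quarks and colored scalars [5, 6], and for the $W$ loop in $\gamma\gamma\to hh$ [7]. Dawson, Ismail and Low [6] pointed out threshold features and their sensitivity to spin. Detailed numerical studies exist for squarks [8, 9] and leptoquarks [10]. Unitarity cuts were used at $M_{hh}=2m_h$ [6, 11], where the $J_z=2$ amplitude vanishes, and the $P$-wave top threshold was expanded in Ref. [12]. It is well known that the $J_z=2$ amplitude does not depend on $\kappa_\lambda$ [2, 13].

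The closest sign results are the forward positivity bounds of Refs. [14, 15]. They constrain Higgs–gluon Wilson coefficients, and so apply below the new thresholds. Our result applies above them. It is not a direct consequence of the optical theorem, because $gg\to hh$ is inelastic and its cut is not a sum of squares. To our knowledge, neither the sign theorem nor the floor has been obtained before.

In Sec. 2 we isolate the relevant helicity amplitude, and in Sec. 3 we define the class of models. Section 4 states and proves the theorem. Section 5 derives its consequences and applies them to the benchmark of Ref. [3]. We conclude in Sec. 6.

## 2 Helicity amplitudes for di-Higgs production from gluon fusion

In the partonic center-of-mass frame the gluons have momenta $q_{1,2}=E(1,0,0,\pm1)$, with $P=q_1+q_2$ and $s=M_{hh}^2=4E^2$. One Higgs boson has momentum $k=E(1,\beta_h\sin\theta,0,\beta_h\cos\theta)$. We write

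$$
z=\cos\theta,\qquad \beta_x=\sqrt{1-4m_x^2/s},\qquad p_T^2=\tfrac14 s\beta_h^2\sin^2\theta .
$$

The leading-order cross section is [2]

$$
\frac{d\hat\sigma}{dt}=\frac{G_F^2\alpha_s^2}{256(2\pi)^3}\left(|F|^2+|G|^2\right),\qquad 0\le z\le1 . \tag{2.1}
$$

Here $F$ and $G$ describe $J_z=0$ and $|J_z|=2$. With CP violation, $|F|^2$ is the average over the two $J_z=0$ states.

For $J_z=2$ both gluons have the same polarization vector,

$$
\epsilon=(0,1,i,0)/\sqrt2,\qquad \epsilon^2=\epsilon\cdot q_{1,2}=0 .
$$

With $\epsilon_k\equiv\epsilon\cdot k$, we have $\epsilon_k^2=p_T^2/2$. We normalize $G$ by

$$
\mathcal M^{ab}=\delta^{ab}\,\frac{\alpha_s s}{4\pi v^2}\,G . \tag{2.2}
$$

For the top loop, $G=-G_\Box$ in the convention of Ref. [2].

Two properties of this amplitude will be used.

First, rotations about the beam axis give $\mathcal M=\epsilon_k^2\,\mathcal B(s,z)$. A rotation by $\pi$ about the $x$ axis exchanges the gluons and sends $\epsilon\to\epsilon^*$ and $z\to-z$. Bose symmetry of the Higgs bosons makes $\mathcal B$ even in $z$, so $J_z=\pm2$ share the same $\mathcal B$. By CPT, so does $hh\to gg$. The unitarity cut therefore equals ${\rm Im}\,\mathcal M$, even with CP violation.

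Second, a term that does not depend on the direction of $\mathbf k$ cannot contribute to $G$. This removes all $s$-channel scalar exchange, including $\kappa_\lambda$ and heavy Higgs bosons. It also removes all non-derivative $hh$ contact vertices.

## 3 A general colored sector

We consider any renormalizable gauge theory with unbroken $SU(3)_c$. Its colored matter consists of massive scalars $\phi_i$, fermions $\psi_i$ (including the SM quarks) and vectors $V_i$. In the unitary gauge and the mass basis, the gluon couplings are diagonal, and the vectors have gyromagnetic ratio 2. The cubic Higgs couplings are

$$
\begin{aligned}
\mathcal L\supset{}&-h\,A_{ij}\phi_i^\dagger\phi_j-h\,\bar\psi_i\left(Y_{ij}P_R+Y_{ji}^*P_L\right)\psi_j+h\,K_{ij}V_i^{\dagger\mu}V_{j\mu}\\
&+\left[iB_{ij}V_i^{\dagger\mu}\left(hD_\mu\phi_j-\phi_j\partial_\mu h\right)+{\rm H.c.}\right].
\end{aligned} \tag{3.1}
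$$

The matrices $A$ and $K$ are Hermitian, while $Y$ and $B$ are arbitrary. They connect fields in the same color representation. We define

$$
y_{ij}^2=\tfrac12\left(|Y_{ij}|^2+|Y_{ji}|^2\right),\qquad \rho_{ij}={\rm Re}(Y_{ij}Y_{ji}),\qquad |\rho_{ij}|\le y_{ij}^2 .
$$

Let $T_i$ be the Dynkin index, equal to $1/2$ for a triplet. For a real or Majorana field we keep the same Feynman rules and halve $T_i$.

Our only assumption on the spectrum is

$$
m_h<m_i+m_j\quad\text{for every pair with a nonzero coupling.} \tag{3.2}
$$

We thus drop the small Yukawa couplings among the light SM quarks. Couplings between a light quark and a heavy partner are allowed.

For $0<\xi<1$ we define

$$
c_{ij}=\tfrac12(m_i^2+m_j^2-m_h^2),\qquad
\Delta_{ij}(\xi)=m_i^2(1-\xi)^2+2c_{ij}\,\xi(1-\xi)+m_j^2\xi^2 . \tag{3.3}
$$

Condition (3.2) says that $c_{ij}+m_im_j>0$. The inequality of arithmetic and geometric means then gives

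$$
\Delta_{ij}\ge2(c_{ij}+m_im_j)\,\xi(1-\xi)>0 . \tag{3.4}
$$

## 4 Characteristics of colored loops in the $J_z=2$ amplitude

For each ordered pair $(i,j)$ with $s>4m_i^2$, let

$$
r^2=(1-\xi)^2-\frac{4\Delta_{ij}}{s}=\beta_i^2-2w\xi+\beta_h^2\xi^2,\qquad
w=\frac{\beta_i^2+\beta_h^2}{2}+\frac{2m_j^2}{s}. \tag{4.1}
$$

This function is convex in $\xi$, positive at $\xi=0$ and negative at $\xi=1$. It therefore has exactly one zero $\xi_0$ in $(0,1)$. On $[0,\xi_0]$ we take $r\ge0$ and define

$$
\Psi=\sum_{\pm}\frac{1\pm r}{(1\pm r)^2-\xi^2\beta_h^2z^2}. \tag{4.2}
$$

**Theorem.** For any model of Sec. 3, at one loop and throughout the physical region,

$$
\boxed{\ {\rm Im}\,G=\frac{16\pi v^2p_T^2}{s^3}\sum_{i:\,4m_i^2<s}T_i\sum_j\int_0^{\xi_0}\frac{d\xi}{r}\;N_{ij}(\xi)\,\Psi\ } \tag{4.3}
$$

with $N_{ij}$ given in Table 1. On the integration range $\Psi\ge2/(1-r^2)>0$, and $N_{ij}$ obeys the lower bound in the table. Hence every pair with a nonzero coupling makes a strictly positive contribution when $p_T>0$.

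| $(i,j)$ | $N_{ij}(\xi)$ | lower bound |
|---|---|---|
| $(\phi,\phi)$ | $\lvert A_{ij}\rvert^2\xi^2$ | $\lvert A_{ij}\rvert^2\xi^2$ |
| $(\psi,\psi)$ | $y_{ij}^2\,s\,\xi(1-\xi)-4\xi^2\left(y_{ij}^2c_{ij}+\rho_{ij}m_im_j\right)$ | $\frac12y_{ij}^2\,s\,\xi(1-\xi)$ |
| $(\phi,V)$ | $4\lvert B_{ji}\rvert^2\xi^2\left(\frac s2-m_i^2+\frac{c_{ij}^2}{m_j^2}\right)$ | $\lvert B_{ji}\rvert^2s\,\xi^2$ |
| $(V,\phi)$ | $4\lvert B_{ij}\rvert^2\left[\frac s2(1-\xi)^2+\xi^2\left(\frac{c_{ij}^2}{m_i^2}-m_j^2\right)\right]$ | $\lvert B_{ij}\rvert^2s(1-\xi)^2$ |
| $(V,V)$ | $\lvert K_{ij}\rvert^2\left[\frac{s(1-\xi)^2}{2m_j^2}+\xi^2\left(2+\frac{s}{2m_i^2}+\frac{c_{ij}^2}{m_i^2m_j^2}\right)\right]$ | $\lvert K_{ij}\rvert^2\frac{s(1-\xi)^2}{2m_j^2}$ |

*Table 1. Particle $i$ is pair-produced by the gluons, and particle $j$ is exchanged between the two Higgs vertices.*

### 4.1 The unitarity cut

By (3.2), the only open cuts are $gg\to i\bar\imath\to hh$. Let the pair have momenta $p=(E,\mathbf p)$ and $p'=(E,-\mathbf p)$, and write $\epsilon_p=\epsilon\cdot p$.

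**Production.** The final state is a color singlet, so only the color trace $T_i\delta^{ab}$ of $gg\to i\bar\imath$ enters. This is the Abelian amplitude. Seagull vertices vanish because $\epsilon^2=0$. For fermions we use $\not\epsilon\,(\not p-\not q_a+m_i)\not\epsilon=2\epsilon_p\not\epsilon$. We obtain

$$
\mathcal M_\phi=\frac{4g_s^2\epsilon_p^2}{E^2-p_z^2},\qquad
\mathcal M_\psi=\frac{2g_s^2\epsilon_p\,\bar u\not\epsilon\,v}{E^2-p_z^2},\qquad
\mathcal M_V=-\mathcal M_\phi\;e^*\!\cdot\Lambda\cdot e'^* , \tag{4.4}
$$

where $e$ and $e'$ are the vector polarizations.

To find $\Lambda$, note that in a source-free background the Proca equation implies $D\cdot V=0$. It then reduces to the scalar wave equation plus the magnetic term. Absorbing gluon $a$ multiplies the scalar vertex by $1+\Omega_a$, where $\Omega_a^{\mu\nu}=(q_a^\mu\epsilon^\nu-\epsilon^\mu q_a^\nu)/\epsilon_p$. The two factors commute, and their product is

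$$
\Lambda^{\mu\nu}=\eta^{\mu\nu}+\frac{P^\mu\epsilon^\nu-\epsilon^\mu P^\nu}{\epsilon_p}-\frac{s\,\epsilon^\mu\epsilon^\nu}{2\epsilon_p^2}. \tag{4.5}
$$

This is an instance of the known exponentiation of spin in the Compton amplitude [16]. The matrix satisfies ${\rm Tr}\,\Lambda=4$, $\Lambda p'=-p$ and $p\Lambda=-p'$. Summing over both polarizations replaces it by

$$
\bar\Lambda^{\mu\nu}=\Lambda^{\mu\nu}+p^\mu p'^\nu/m_i^2 .
$$

**Annihilation.** By Sec. 2, only the $t$- and $u$-channel exchange of a particle $j$ matters in $i\bar\imath\to hh$. For the $t$-channel diagram let $\ell=p-k$. Then

$$
\ell\cdot P=0,\qquad \ell\cdot p=\tfrac12(\ell^2+m_i^2-m_h^2),\qquad
D\equiv m_j^2-\ell^2=m_j^2+|\mathbf p-\mathbf k|^2>0 .
$$

Write the spin-summed product of the two tree amplitudes as $4g_s^2\,\mathcal N/[(E^2-p_z^2)D]$. Let $\Pi=-\eta+\ell\ell/m_j^2$, and use $\ell\cdot\Lambda\cdot\ell=\ell^2-s(\epsilon\cdot\ell)^2/(2\epsilon_p^2)$. Suppressing the indices on the couplings, the bosonic numerators are

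$$
\begin{aligned}
\mathcal N_{\phi\phi}&=|A|^2\epsilon_p^2,\\[2pt]
\mathcal N_{\phi V}&=|B|^2\epsilon_p^2\,(2p-\ell)\cdot\Pi\cdot(-2p'-\ell)\\
&=|B|^2\epsilon_p^2\left[2s+\ell^2-2m_i^2-2m_h^2+\frac{(m_i^2-m_h^2)^2}{m_j^2}\right],\\[2pt]
\mathcal N_{V\phi}&=-4|B|^2\epsilon_p^2\;\ell\cdot\bar\Lambda\cdot\ell
=4|B|^2\left[\epsilon_p^2\left(\frac{(\ell\cdot p)^2}{m_i^2}-\ell^2\right)+\frac s2(\epsilon\cdot\ell)^2\right],\\[2pt]
\mathcal N_{VV}&=-|K|^2\epsilon_p^2\,{\rm Tr}(\bar\Lambda\Pi)
=|K|^2\left[\epsilon_p^2\left(3+\frac{s}{2m_i^2}-\frac{\ell^2}{m_j^2}+\frac{(\ell\cdot p)^2}{m_i^2m_j^2}\right)+\frac{s(\epsilon\cdot\ell)^2}{2m_j^2}\right].
\end{aligned} \tag{4.6}
$$

For fermions, the two Yukawa vertices and the propagator numerator give $y^2\not\ell+\rho\,m_j$ plus terms with $\gamma_5$. The latter contribute only a multiple of $\epsilon_p\,\boldsymbol\epsilon\cdot(\mathbf k\times\mathbf p)$. The remainder is

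$$
\begin{aligned}
\mathcal N_{\psi\psi}&=\tfrac12\epsilon_p\,{\rm Tr}\left[(\not p'-m_i)(y^2\not\ell+\rho\,m_j)(\not p+m_i)\not\epsilon\right]\\
&=-y^2s\,\epsilon_p\,(\epsilon\cdot\ell)-4\epsilon_p^2\left(y^2\,\ell\cdot p+\rho\,m_im_j\right).
\end{aligned} \tag{4.7}
$$

The $u$-channel diagram follows from $\mathbf k\to-\mathbf k$. After the change of variable $\mathbf p\to-\mathbf p$, it doubles (4.6) and (4.7) and cancels the $\gamma_5$ term. Two-body phase space is $\beta_i/8\pi$ times the average $\langle\cdots\rangle$ over the direction of $\mathbf p$. Hence

$$
{\rm Im}\,\mathcal M^{ab}=2\alpha_s\delta^{ab}\sum_{i,j}T_i\,\beta_i\left\langle\frac{\mathcal N_{ij}}{(E^2-p_z^2)\,D}\right\rangle . \tag{4.8}
$$

We may set $\ell^2=m_j^2$, and so $\ell\cdot p=c_{ij}$, inside $\mathcal N_{ij}$. This changes $\mathcal N_{ij}/D$ by $\epsilon_p^2$ times a polynomial of degree at most one in $\mathbf p\cdot\mathbf k$. Since $\epsilon_p^2\propto e^{2i\varphi}$, the azimuthal average of that change is zero. Each $\mathcal N_{ij}$ is now a homogeneous quadratic in $\epsilon_p$ and $\epsilon_k$ with constant coefficients.

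### 4.2 The angular integral

We next show that, for $n=0,1,2$,

$$
\beta_i\left\langle\frac{\epsilon_p^n}{(E^2-p_z^2)D}\right\rangle=\frac{4\epsilon_k^n}{s^2}\int_0^{\xi_0}\frac{d\xi}{r}\,\xi^n\,\Psi . \tag{4.9}
$$

We do so by computing in two ways the imaginary part of the finite box integral

$$
I_n=\int\frac{d^4l}{i\pi^2}\,\frac{(\epsilon\cdot l)^n}{[l^2-m_i^2]\,[(l-q_1)^2-m_i^2]\,[(l-P)^2-m_i^2]\,[(l-k)^2-m_j^2]} .
$$

The cutting rule [17] gives

$$
{\rm Im}\,I_n=\pi\beta_i\left\langle\frac{\epsilon_p^n}{2p\cdot q_1\,D}\right\rangle . \tag{4.10}
$$

Alternatively, introduce Feynman parameters $x_1,x_2,x_3,\xi$ for the four propagators, in the order written. Because $\epsilon$ is null and orthogonal to $q_{1,2}$, the numerator becomes exactly $(\xi\epsilon_k)^n$:

$$
I_n=\epsilon_k^n\int\frac{d\xi\,dx_1dx_3\;\xi^n}{(\mathcal D-i0)^2},\qquad
\mathcal D=\Delta_{ij}-s\,x_1x_3+s\sigma\,(1-\xi-x_1-x_3),
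$$

where $\sigma=\xi(1-\beta_hz)/2$.

Put $u_a=x_a+\sigma$. The equation $\mathcal D=0$ becomes the hyperbola

$$
u_1u_3=\Delta_{ij}/s+\sigma(1-\xi)+\sigma^2 .
$$

It meets the region $x_1+x_3\le1-\xi$ only if $r^2\ge0$. In that case $u_1$ runs between $(1-\xi\beta_hz\mp r)/2$. These limits respect $x_{1,3}\ge0$, because $r<1-\xi$ by (3.4). Therefore

$$
\int dx_1dx_3\,\delta(\mathcal D)=\frac1s\ln\frac{1-\xi\beta_hz+r}{1-\xi\beta_hz-r}.
$$

Now ${\rm Im}\,(\mathcal D-i0)^{-2}=-\pi\,\partial\delta(\mathcal D)/\partial\Delta_{ij}$ and $\partial r/\partial\Delta_{ij}=-2/(sr)$. The logarithm vanishes at $\xi_0$, so there is no boundary term, and

$$
{\rm Im}\,I_n=\frac{2\pi\epsilon_k^n}{s^2}\int_0^{\xi_0}\frac{d\xi}{r}\,\xi^n\sum_\pm\frac{1}{1\pm r-\xi\beta_hz}. \tag{4.11}
$$

Equate (4.10) and (4.11), and add the same relation with $q_1\leftrightarrow q_2$, that is $z\to-z$. Since $1/(2p\cdot q_1)+1/(2p\cdot q_2)=1/(E^2-p_z^2)$, this proves (4.9).

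Equation (4.9) amounts to the substitutions $\epsilon_p\to\xi\epsilon_k$ and $\epsilon\cdot\ell\to-(1-\xi)\epsilon_k$. They turn (4.6) and (4.7) into $\epsilon_k^2N_{ij}$, with $N_{ij}$ as in Table 1. Combining (4.8) with (2.2) gives (4.3).

### 4.3 Positivity

Since $1-r>\xi$, both denominators in (4.2) are positive. Both terms are smallest at $z=0$, which gives $\Psi\ge2/(1-r^2)$.

The $(\phi,\phi)$ and $(V,V)$ bounds are immediate. The $(\phi,V)$ bound follows from $s>4m_i^2$. The other two numerators are not positive for all $\xi$, and we need the support condition $r^2\ge0$:

$$
s(1-\xi)^2\ge4\Delta_{ij}. \tag{4.12}
$$

For fermions, (3.4) and (4.12) give

$$
4\xi(c_{ij}+m_im_j)\le\frac{2\Delta_{ij}}{1-\xi}\le\frac s2(1-\xi).
$$

Together with $\rho_{ij}\le y_{ij}^2$, this shows that the second term of $N_{\psi\psi}$ removes at most half of the first.

For $(V,\phi)$, (4.12) gives $\frac s2(1-\xi)^2\ge\frac s4(1-\xi)^2+\Delta_{ij}$. The bound then follows from

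$$
\Delta_{ij}+\xi^2\left(\frac{c_{ij}^2}{m_i^2}-m_j^2\right)=\left[m_i(1-\xi)+\frac{c_{ij}\,\xi}{m_i}\right]^2\ge0 .
$$

This completes the proof of the theorem. ∎

### 4.4 Closed form and comparison with the known quark loop

At $\theta=\pi/2$, Eq. (4.3) becomes

$$
g(s)\equiv{\rm Im}\,G\big|_{z=0}=\frac{8\pi v^2\beta_h^2}{s^2}\sum_{i,j}T_iH_{ij},\qquad
H_{ij}=\int_0^{\xi_0}\frac{d\xi\;N_{ij}}{r(1-r^2)} . \tag{4.13}
$$

Set $x=w/\beta_h-\beta_h\xi$, $\nu=w^2/\beta_h^2-\beta_i^2$ and $R=\sqrt{1+\nu}$. Then $r^2=x^2-\nu$ and $1-r^2=R^2-x^2$. Write $N_{ij}=n_0+n_1x+n_2x^2$. Using $r$ as the integration variable for the odd term and $r/x$ for the even terms, we find

$$
\beta_hH_{ij}=\frac{n_0+n_2R^2}{R}\,{\rm artanh}\frac{R\beta_i\beta_h}{w}+n_1\,{\rm artanh}\,\beta_i-n_2\,{\rm artanh}\frac{\beta_i\beta_h}{w}. \tag{4.14}
$$

Take a triplet quark of mass $m$ with a real diagonal coupling $y$, and let $m_h\to0$. Then $\nu=4m^2/s$ and

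$$
g=\frac{4\pi v^2y^2}{s}f(\nu),\qquad f=2(1+3\nu)L_0-(1+5\nu+2\nu^2)L_1, \tag{4.15}
$$

where $L_0={\rm artanh}\,\beta$ and $L_1=R^{-1}{\rm artanh}(R\beta)$.

In the same limit, the form factors of Ref. [2], for $y=m/v$, reduce to

$$
\begin{aligned}
\frac{s}{m^2}F_\triangle&=2\left[2-(1-\nu)\,\mathcal C_s\right],\\
\frac{s}{m^2}F_\Box&=4+2\nu\left[\mathcal C_s-4\,\mathcal C_t+\mathcal D_{tu}-(1-2\nu)(\mathcal D_{tu}-\mathcal D_{st})\right],\\
\frac{s}{m^2}G_\Box&=2(1+4\nu)\left[\mathcal C_s+2\,\mathcal C_t-\mathcal D_{st}\right]+2(1+2\nu)\left[\mathcal C_s+\nu(\mathcal D_{tu}-\mathcal D_{st})\right].
\end{aligned} \tag{4.16}
$$

Here $\mathcal C_s=sC_0(s)$, $\mathcal C_t=tC_0(t)$, $\mathcal D_{st}=stD_0(s,t)$ and $\mathcal D_{tu}=tuD_0(t,u)$ are the usual scalar integrals. The only imaginary parts are ${\rm Im}\,\mathcal C_s=-2\pi L_0$ and ${\rm Im}\,\mathcal D_{st}=-2\pi L_1$. Inserting them gives ${\rm Im}\,G_\Box=-4\pi m^2f/s$, in exact agreement with (4.15).

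## 5 Disentangling colored loops from the trilinear coupling

### 5.1 A floor on the cross section

The theorem gives $|G|\ge{\rm Im}\,G\ge g(s)\sin^2\theta$. Dropping $|F|^2$ in (2.1), we obtain

$$
\boxed{\ \frac{d\hat\sigma}{dt}\ \ge\ \frac{G_F^2\alpha_s^2}{256(2\pi)^3}\,g(s)^2\sin^4\theta\ } \tag{5.1}
$$

**This remains true if $g(s)$ is computed from any subset of the pairs $(i,j)$.** Once the masses and cubic couplings of that subset are fixed, nothing else in the model can bring the rate below (5.1). This includes $\kappa_\lambda$, additional Higgs bosons and additional colored particles.

With a cut $p_T>p_0$ and $z_0^2=1-4p_0^2/(s\beta_h^2)\ge0$, integration gives

$$
\hat\sigma(p_T>p_0)\ge\frac{G_F^2\alpha_s^2\,s\beta_h}{512(2\pi)^3}\left(z_0-\frac23z_0^3+\frac15z_0^5\right)g(s)^2 . \tag{5.2}
$$

The gluon luminosity is positive, so (5.2) also bounds the hadronic rate in every $M_{hh}$ bin. Conversely, an upper limit on a bin bounds each cubic coupling of each particle whose threshold lies below it. No assumption on $\kappa_\lambda$ or on the decay modes of that particle is needed.

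At high energy the quark contribution takes a simple form. For any fixed masses and phases, (4.14) gives $H_{ij}/s\to y_{ij}^2\ln2$. Hence

$$
g\to4\pi\ln2\;\frac{v^2W}{s},\qquad W=\sum_{i,j}2T_i\,y_{ij}^2 , \tag{5.3}
$$

and $W=y_t^2\equiv m_t^2/v^2$ in the SM.

For the top loop with any fixed $\kappa_\lambda$, the high-energy limit of (4.16) is $sF/m_t^2\to4$ and $sG_\Box/m_t^2\to2\ln^22-4\pi i\ln2$. The ratio of the floor to this rate at $\theta=\pi/2$ tends to

$$
\frac{(4\pi\ln2)^2}{16+4\ln^42+(4\pi\ln2)^2}\left(\frac{W}{y_t^2}\right)^2\simeq0.82\left(\frac{W}{y_t^2}\right)^2 . \tag{5.4}
$$

Thus new quarks that raise $W$ by more than 11% make the central rate exceed that of any fixed $\kappa_\lambda$ at sufficiently high energy.

### 5.2 Thresholds cannot be removed

Let particle $i$ have spin $J$, mass $m_i>m_h$ and at least one nonzero coupling in (3.1). Near threshold, $\xi_0\simeq\beta_i^2/2w$ and $\Psi\to2$. By Table 1, $N_{ij}$ behaves as $\xi^{2-2J}$ with a positive coefficient. The contribution of particle $i$ to (4.3) therefore starts as

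$$
{\rm Im}\,G\big|_i\ \propto\ p_T^2\,\beta_i^{\,5-4J}, \tag{5.5}
$$

with a strictly positive coefficient. The exponent is 5, 3 or 1 for a scalar, a fermion or a vector. The factor $p_T^2$ is largest at $p_T=\sqrt{m_i^2-m_h^2}$, the position associated with the second bump in Ref. [3].

We now show that **the cross section itself is non-analytic at $M_{hh}=2m_i$, at every angle $0<\theta<\pi$.** We assume that no zero-width neutral resonance sits exactly at this point.

By the Coleman–Norton theorem [18], a singularity of a Feynman integral in the physical region corresponds to a classical rescattering process. In a one-loop process, the first vertex creates two on-shell colored particles and the last vertex absorbs two. Of the available invariants $0$, $t$, $u$, $m_h^2$ and $s$, only $s$ can be large enough, by (3.2). The only such singularities are therefore normal two-particle thresholds, which are square-root branch points [19].

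Near $s=4m_i^2$, at fixed angle, each helicity amplitude then has the form

$$
\mathcal M_\lambda=X_\lambda(s)+i\beta_iZ_\lambda(s),
$$

with $X_\lambda$ and $Z_\lambda$ analytic. Below threshold, $i\beta_i\to-|\beta_i|$. The term $\beta_iZ_\lambda$ is the cut through all pairs of mass $m_i$. By the theorem it is nonzero for $J_z=2$, even if several particles are degenerate.

Regard $\beta_i^2=1-4m_i^2/s$ as a real variable of either sign. Then

$$
\sum_\lambda|\mathcal M_\lambda|^2=\sum_\lambda|X_\lambda|^2\pm\beta_i^2\sum_\lambda|Z_\lambda|^2+|\beta_i|\,a_\pm(s),
$$

where the upper sign holds above threshold, the lower sign holds below, and $a_\pm$ are analytic.

Suppose that the left side were analytic at threshold. Then $a_+$ and $a_-$ would vanish identically, since $|\beta_i|$ has a branch point there. The two remaining expressions would have to be the same analytic function. This forces $\sum_\lambda|Z_\lambda|^2\equiv0$, a contradiction. ∎

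The SM with any $\kappa_\lambda$ is analytic at $M_{hh}=2m_i$ when $m_i\ne m_t$. It therefore cannot reproduce the distribution on any interval containing that point. The same is true of any model in our class with no colored state of mass $m_i$.

### 5.3 The wrong-sign VLQ benchmark

The benchmark of Ref. [3] has an SM-like top coupling and two quarks of mass 600 GeV. Their diagonal couplings are

$$
y=\mp\frac{900\ {\rm GeV}}{2v}\sin^2(1.2)=\mp1.589 .
$$

The opposite signs cancel in $gg\to h$, but the two quarks add in (4.3). We keep only these two diagonal terms and the top quark. All omitted terms would raise the floor.

As an illustration, we evaluate the closed forms at $M_{hh}=2$ TeV and $\theta=\pi/2$, with $m_t=173$ GeV, $m_h=125$ GeV and $v=246$ GeV. Here $m_h^2/s\simeq0.004$, and we neglect $m_h$ inside the loop functions, which is a good approximation at high energy [20]. This approximation enters only the numbers below.

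We measure rates by

$$
\mathcal R=(s/m_t^2)^2\left(|F|^2+|G|^2\right).
$$

Equation (4.15) gives $f=0.551$ for the top quark and $f=0.1613$ for each VLQ. With $y_t^2=0.4946$, the floor is

$$
\mathcal R\ge(4\pi)^2\left[0.551+0.1613\,\frac{2\,(1.589)^2}{0.4946}\right]^2\simeq763 . \tag{5.6}
$$

For the top loop alone, the standard logarithmic and dilogarithmic expressions for the scalar integrals [21] give

$$
\mathcal C_s=6.973-15.331i,\quad \mathcal C_t=8.952,\quad \mathcal D_{st}=31.234-26.015i,\quad \mathcal D_{tu}=25.634 .
$$

Using (4.16) and $F=F_\Box+3\kappa_\lambda m_h^2F_\triangle/(s-m_h^2)$, we find

$$
\frac{sF}{m_t^2}=4.12-2.38i+\kappa_\lambda(-0.112+0.350i),\qquad
\frac{sG_\Box}{m_t^2}=0.19-6.92i .
$$

Hence

$$
\mathcal R(\kappa_\lambda)=70.6-2.59\,\kappa_\lambda+0.135\,\kappa_\lambda^2 . \tag{5.7}
$$

| Model | $\mathcal R$ |
|---|---|
| SM | 68 |
| $\kappa_\lambda=-0.5$ | 72 |
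| $\kappa_\lambda=5.5$ | 60 |
| any $-5\le\kappa_\lambda\le12$ (the range quoted in Ref. [3]) | $\le87$ |
| top quark, with any $\kappa_\lambda$ and any further particles | $\ge48$ |
| VLQ benchmark, with any $\kappa_\lambda$ and any further particles | $\ge763$ |

*Table 2. Rates and floors at $M_{hh}=2$ TeV and $\theta=\pi/2$.*

The benchmark floor is about eleven times the SM rate. It is about nine times the largest rate in the quoted range of $\kappa_\lambda$. The trilinear coupling alone would need $\kappa_\lambda\lesssim-63$ or $\kappa_\lambda\gtrsim82$ to reach it. Much weaker couplings also suffice: the floor exceeds 87 once the 600 GeV quarks have $\sum y^2\gtrsim0.6$.

The bound is close to optimal at this point. It already accounts for 70% of the SM rate. Moreover, $\kappa_\lambda\simeq6.8$ cancels ${\rm Im}\,F$, and a real $gghh$ contact term can cancel ${\rm Re}\,F$, with no change in $G$. The remaining rate lies within 1% of the top-quark floor.

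## 6 Conclusions

We have shown that colored particles cannot cancel one another in the imaginary part of the one-loop $J_z=2$ amplitude for $gg\to hh$. Equation (4.3) expresses it as a sum of positive one-dimensional integrals, for spins 0, 1/2 and 1 with arbitrary mixing and phases.

The threshold structure and the hard tail found in Ref. [3] for one benchmark thus have general counterparts. The threshold singularity is always present in the cross section. The rate above threshold obeys the floor (5.1), which grows with every cubic coupling added to the model. Both statements hold for all $\kappa_\lambda$, including the mixed case that Ref. [3] left open.

The results have definite limits. They hold at leading order with the widths of the colored particles neglected. Widths, QCD corrections and detector resolution will reshape the thresholds, and we have not estimated a discovery reach. The floor receives no contribution from pairs with $2m_i>M_{hh}$, or from scalars with only a quartic Higgs coupling. Spin-2 resonances and general higher-dimensional operators lie outside the theorem. Whether the positivity survives QCD corrections remains open.

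## References

[1] E. W. N. Glover and J. J. van der Bij, Nucl. Phys. B 309 (1988) 282.

[2] T. Plehn, M. Spira and P. M. Zerwas, Nucl. Phys. B 479 (1996) 46, hep-ph/9603205.

[3] K. Cheung, A. Jueid, C.-T. Lu, J. Song and Y. W. Yoon, *Disentangling new physics effects on non-resonant Higgs boson pair production from gluon fusion*, arXiv:2003.11043.

[4] C.-R. Chen and I. Low, *A double take on new physics in double Higgs production*, arXiv:1405.7040.

[5] E. Asakawa, D. Harada, S. Kanemura, Y. Okada and K. Tsumura, *Higgs boson pair production in new physics models at hadron, lepton, and photon colliders*, arXiv:1009.4670.

[6] S. Dawson, A. Ismail and I. Low, *What's in the loop? The anatomy of double Higgs production*, arXiv:1504.05596.

[7] G. V. Jikia, Nucl. Phys. B 412 (1994) 57.

[8] B. Batell, M. McCullough, D. Stolarski and C. B. Verhaaren, *Putting a stop to di-Higgs modifications*, arXiv:1508.01208.

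[9] S. Moretti, L. Panizzi, J. Sjölin and H. Waltari, *Deconstructing squark contributions to di-Higgs production at the LHC*, arXiv:2302.03401.

[10] L. Da Rold et al., *Double Higgs production at the HL-LHC: probing a loop-enhanced model with kinematical distributions*, arXiv:2312.13149.

[11] X. Li and M. B. Voloshin, *Remarks on double Higgs boson production by gluon fusion at threshold*, arXiv:1311.5156.

[12] R. Gröber, A. Maier and T. Rauh, *Reconstruction of top-quark mass effects in Higgs pair production and other gluon-fusion processes*, arXiv:1709.07799.

[13] A. Azatov, R. Contino, G. Panico and M. Son, *Effective field theory analysis of double Higgs production via gluon fusion*, arXiv:1502.00539.

[14] I. Brivio, R. Gröber and K. Schmid, *Higgs pair production in gluon fusion to higher orders in Higgs Effective Field Theory*, arXiv:2511.23411.

[15] I. Brivio, R. Gröber, K. Mimasu and K. Schmid, *Di-Higgs production from gluon fusion in the SMEFT at dimension-8*, arXiv:2612.35263.

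[16] A. Guevara, A. Ochirov and J. Vines, *Scattering of spinning black holes from exponentiated soft factors*, arXiv:1812.06895.

[17] R. E. Cutkosky, J. Math. Phys. 1 (1960) 429.

[18] S. Coleman and R. E. Norton, Nuovo Cim. 38 (1965) 438.

[19] R. J. Eden, P. V. Landshoff, D. I. Olive and J. C. Polkinghorne, *The Analytic S-Matrix*, Cambridge University Press (1966).

[20] J. Davies, G. Mishima, M. Steinhauser and D. Wellmann, *Double-Higgs boson production in the high-energy limit: planar master integrals*, arXiv:1801.09696.

[21] A. I. Davydychev, *Standard and hypergeometric representations for loop diagrams and the photon-photon scattering*, hep-ph/9307323.
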